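\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{thm*}{Theorem}
\numberwithin{equation}{section}

\newcommand\blfootnote[1]{%
  \begingroup
  \renewcommand\thefootnote{}\footnote{#1}%
  \addtocounter{footnote}{-1}%
  \endgroup
}

\title{On Liouville's formula and blow-up at collapsing poles.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Tarantello's theorem on singular Liouville type equations whose poles collapse at a blow-up point: the blow-up mass belongs to $8\pi\N$, and sharp pointwise and energy estimates hold when it equals $8\pi$.

The main step shows that Liouville's formula $\xi=-4\ln|f|$, with $f$ a holomorphic map into $\C^2$, remains true up to a bounded error for Lipschitz coefficients, on a disc which does not depend on the position of the poles. The blow-up mass is then $8\pi$ times an order of vanishing, and the estimates describe a simple zero.
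\end{abstract}

\section{Introduction}

\blfootnote{MSC: 35J61, 35J75, 35B44. Keywords: singular Liouville equations, collapsing poles, mass quantization, Liouville's formula.}

This note concerns solutions of Liouville type equations which blow up at a point where several Dirac sources merge. Such sequences occur in the degree theory of Toda systems \cite{LLWY,LLYZ} and in the study of constant mean curvature immersions into hyperbolic 3-manifolds, see \cite{T}. In contrast with the situations treated in \cite{BM,LS,BT}, they may blow up without concentrating \cite{LT,LLTY}. Quantization of their mass was obtained in \cite{LLTY} for two poles, and in \cite{LLWY,LLYZ} in the context of systems. In \cite{T}, Tarantello proved it for any number of poles, and showed that Li's estimate \cite{Li} persists when the mass is the least possible. Our purpose is to give a simpler proof of her theorem.

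To state it, we identify $\R^2$ with $\C$ and let $\N=\{1,2,\dots\}$. We consider
\[
-\Delta u_k=h_ke^{u_k}-4\pi\sum_{j=1}^s\alpha_j\delta_{p_{j,k}}\quad\text{in }B_r,
\]
where $s\ge2$, $\alpha_j\in\N$, the points $p_{1,k},\dots,p_{s,k}$ are distinct, and
\begin{equation}\label{data}
p_{j,k}\to0\ \text{ as }k\to\infty,\qquad 0<a\le h_k\le b,\qquad|\nabla h_k|\le A.
\end{equation}
Set
\[
P_k(x)=\prod_{j=1}^s(x-p_{j,k})^{\alpha_j},\qquad W_k=h_k|P_k|^2,\qquad u_k=\xi_k+2\ln|P_k|.
\]
The regular part $\xi_k\in C^2(B_r)\cap C^0(\overline B_r)$ is assumed to satisfy
\begin{equation}\label{eq}
-\Delta\xi_k=W_ke^{\xi_k}\ \text{ in }B_r,\qquad
\int_{B_r}W_ke^{\xi_k}\le M,\qquad
\max_{\partial B_r}\xi_k-\min_{\partial B_r}\xi_k\le C,
\end{equation}
and to blow up only at the origin:
\begin{equation}\label{blow}
\xi_k(0)=\max_{\overline B_r}\xi_k\to+\infty,\qquad
\max_{\overline B_r\setminus B_\rho}\xi_k\le C_\rho\quad\forall\,\rho\in(0,r).
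\end{equation}
Its blow-up mass is
\begin{equation}\label{mass}
\sigma=\lim_{\rho\to0^+}\liminf_{k\to\infty}\int_{B_\rho}W_ke^{\xi_k}.
\end{equation}

\begin{thm*}[Tarantello \cite{T}]
Assume \eqref{data}--\eqref{blow}. Then $\sigma\in8\pi\N$. If $\sigma=8\pi$, then along a subsequence:
\begin{align}
&p_{j,k}\ne0\ \text{ for all }j,\qquad 0<W_k(0)\to0;\label{Ta}\\
&\xi_k(x)=\ln\frac{e^{\xi_k(0)}}{(1+W_k(0)e^{\xi_k(0)}|x|^2)^2}+O(1)\quad\text{in }B_r;\label{Tb}\\
&\xi_k(0)+\min_{\partial B_r}\xi_k+2\ln W_k(0)=O(1);\label{Tc}\\
&u_k(0)+\min_{\partial B_r}u_k=-\ln W_k(0)+O(1)\to+\infty;\label{Td}\\
&\int_{B_\rho}|\nabla\xi_k|^2=16\pi\big(\xi_k(0)+\ln W_k(0)\big)+O(1).\label{Te}
\end{align}
Here \eqref{Te} holds for every fixed $\rho<r$, and for $\rho=r$ if the tangential derivative of $\xi_k$ is uniformly bounded on $\partial B_r$. Without this bound, it holds for $\rho=r$ once the Dirichlet integral of the harmonic extension of $\xi_k|_{\partial B_r}$ is added to the right hand side.

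If \eqref{mass} equals $8\pi$ also with $\limsup$ in place of $\liminf$, then \eqref{Ta}--\eqref{Te} hold for all large $k$.
\end{thm*}

The formulation makes explicit two conventions of \cite{T}. First, a lower limit only carries information on a subsequence. Second, \eqref{Te} is stated there with $\rho=r$, and is proved by means of a uniform gradient bound on $\partial B_r$. That bound is automatic once $r$ is decreased, as is allowed in \cite{T}. The Appendix shows that on the original disc the extra term cannot be omitted.

The proof in \cite{T} rescales at the distance between the poles and argues by induction on their number. It relies on the Brezis--Merle alternative, the known values of the mass without collapsing, the total mass of entire solutions \cite{LWYZ}, a Pohozaev identity, and the one-bubble estimates with their refinements. It then extends those estimates across the neck region.

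We replace all of this by one statement, Proposition \ref{liouville}. On a fixed disc there is a holomorphic map $f_k$ into $\C^2\setminus\{0\}$ such that
\[
\big|\,\xi_k+4\ln|f_k|\,\big|\le3 .
\]
The poles play no role in its proof, which only uses that $P_k$ is holomorphic. After normalization the maps $f_k$ subconverge, and $\sigma/8\pi$ is the order of vanishing of a limit at the origin. When this order is one, the triangle inequality gives the profile. The remaining tools are textbook ones, such as Green's formula, the Cauchy kernel and Montel's theorem. No result on blow-up or on entire solutions is quoted in the proof.

Several ingredients have a history. For constant $h_k$, the exact representation is Liouville's \cite{Lio}. It was applied to blow-up problems by Nagasaki and Suzuki \cite{NS}, and holomorphic invariants have recently been used by Nie \cite{Nie} to find the local masses of Toda systems with constant coefficients. The matrices \eqref{Gamma} below are the classical zero curvature form of the equation. The closest work in method is that of Jost, Lin and Wang \cite{JLW}. They used the holonomy of the corresponding connection, also for variable coefficients and together with the classification of entire solutions, to prove Li's estimate for the $SU(3)$ Toda system. Lemma \ref{frame} is an elementary version of two known principles: a curvature bound yields a good gauge \cite{U}, and a small $\bar\partial$-operator has a holomorphic frame close to the identity (the Carleman--Bers--Vekua similarity principle; see \cite{Sh} for systems). The observation on which this note rests is that \emph{the mass bound is an $L^2$ bound on the curvature}. It therefore controls a holomorphic frame on a whole fixed disc, across all bubbles and poles at once.

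\section{Collapsing zeroes: representation formula and quantization.}

We write $x=x_1+ix_2$ and $D=\partial_1+i\partial_2=2\bar\partial$. Vectors carry the Euclidean norm and matrices the operator norm. We begin with a linear fact.

\begin{lemma}\label{frame}
Let $S=(-\delta,\delta)^2$, and let $\Gamma_1,\Gamma_2$ be anti-Hermitian $2\times2$ matrices of class $C^1$ near $\overline S$. Suppose that
\[
F=\partial_1\Gamma_2-\partial_2\Gamma_1+[\Gamma_1,\Gamma_2]
\qquad\text{satisfies}\qquad\delta\|F\|_{L^2(S)}\le\tfrac1{12}.
\]
If $\phi\in C^1(S,\C^2)$ solves $D\phi+(\Gamma_1+i\Gamma_2)\phi=0$, then there is a holomorphic map $f:S\to\C^2$ with $\frac12|\phi|\le|f|\le\frac32|\phi|$.
\end{lemma}

\begin{proof}
Define a matrix $g$ by the linear ordinary differential equations
\[
g(0)=I,\qquad\partial_2g=-\Gamma_2g\ \text{ on }\{x_1=0\},\qquad\partial_1g=-\Gamma_1g\ \text{ in }\overline S.
\]
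Then $g$ is unitary and $C^1$, and $\partial_1\partial_2g=\partial_2\partial_1g=-\partial_2(\Gamma_1g)$ is continuous. The matrix $\Lambda=g^{-1}(\partial_2g+\Gamma_2g)$ vanishes on $\{x_1=0\}$. Since $\partial_1(g^{-1})=g^{-1}\Gamma_1$, it satisfies $\partial_1\Lambda=g^{-1}Fg$. Hence
\[
|\Lambda(x)|\le\beta(x_2):=\int_{-\delta}^{\delta}|F(t,x_2)|\,dt,
\qquad\|\beta\|_{L^2(-\delta,\delta)}\le\sqrt{2\delta}\,\|F\|_{L^2(S)}.
\]
Using $|x-y|\ge|x_1-y_1|^{3/4}|x_2-y_2|^{1/4}$ and the Cauchy--Schwarz inequality, we get for $x\in\overline S$:
\begin{align*}
\frac1{2\pi}\int_S\frac{|\Lambda(y)|}{|x-y|}\,dy
&\le\frac1{2\pi}\int_{-\delta}^{\delta}\frac{dy_1}{|x_1-y_1|^{3/4}}
\int_{-\delta}^{\delta}\frac{\beta(y_2)\,dy_2}{|x_2-y_2|^{1/4}}\\
&\le\frac1{2\pi}\cdot8\delta^{1/4}\cdot2\delta^{1/4}\|\beta\|_{L^2}
\le4\delta\|F\|_{L^2(S)}\le\frac13 .
\end{align*}
So, by the contraction principle, the equation
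\[
N(x)=I+\frac{i}{2\pi}\int_S\frac{N(y)\Lambda(y)}{x-y}\,dy
\]
has a continuous matrix solution on $\overline S$, and $|N-I|\le\frac12$. As $\frac1{2\pi x}$ is a fundamental solution of $D$, we have $DN=iN\Lambda$ in the sense of distributions.

On the other hand, $\tilde\phi=g^{-1}\phi$ satisfies
\[
\partial_1\tilde\phi=g^{-1}(\partial_1+\Gamma_1)\phi,\qquad
\partial_2\tilde\phi+\Lambda\tilde\phi=g^{-1}(\partial_2+\Gamma_2)\phi,
\]
so that $D\tilde\phi=-i\Lambda\tilde\phi$. Therefore $D(N\tilde\phi)=0$, and $f=N\tilde\phi$ is holomorphic by Weyl's lemma. The bounds follow from $|\tilde\phi|=|\phi|$ and $|N-I|\le\frac12$.
\end{proof}

\begin{proposition}[Approximate Liouville formula]\label{liouville}
Let $P$ be holomorphic in $B_r$, and let $h\ge a>0$ with $|\nabla h|\le A$. Let $\xi\in C^2(B_r)$ satisfy
\[
-\Delta\xi=h|P|^2e^\xi,\qquad\int_{B_r}h|P|^2e^\xi\le M.
\]
Then there are $\delta>0$, depending only on $r$, $A/a$ and $M$, and a holomorphic map $f:B_\delta\to\C^2\setminus\{0\}$ such that
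\[
\big|\,\xi+4\ln|f|\,\big|\le3\quad\text{in }B_\delta.
\]
\end{proposition}

\begin{proof}
Let $K=1+A\sqrt M/a$, $\delta=\min\{\frac r2,\frac1{12K}\}$ and $S=(-\delta,\delta)^2$. Let $\tilde h$ be a mollification of $h$ near $\overline S$, so that $\tilde h\ge a$ and $|\nabla\tilde h|\le A$. Put
\[
\psi=(\tilde h/8)^{1/2}Pe^{\xi/2},\qquad
\phi=\begin{pmatrix}e^{-\xi/4}\\0\end{pmatrix},
\]
\begin{equation}\label{Gamma}
\Gamma_1=\begin{pmatrix}\frac i4\partial_2\xi&-\bar\psi\\[2pt] \psi&-\frac i4\partial_2\xi\end{pmatrix},\qquad
\Gamma_2=\begin{pmatrix}-\frac i4\partial_1\xi&i\bar\psi\\[2pt] i\psi&\frac i4\partial_1\xi\end{pmatrix}.
\end{equation}
These matrices are anti-Hermitian and $C^1$. The first column of $\Gamma_1+i\Gamma_2$ is $(\frac14D\xi,0)^T$, hence $D\phi+(\Gamma_1+i\Gamma_2)\phi=0$.

The matrix $F$ is anti-Hermitian and trace free, so $|F|\le|F_{11}|+|F_{21}|$. Using the equation for $\xi$ in the first line and $DP=0$ in the second, we compute:
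\begin{align*}
F_{11}&=-\tfrac i4\big(\Delta\xi+8|\psi|^2\big)=\tfrac i4(h-\tilde h)|P|^2e^\xi,\\
F_{21}&=i\big(D\psi-\tfrac12\psi\,D\xi\big)=\tfrac i2\,\psi\,\frac{D\tilde h}{\tilde h}.
\end{align*}
For the given function $\xi$, choose $\tilde h$ so close to $h$ that $\|F_{11}\|_{L^2(S)}\le1$ and $\tilde h\le2h$ in $S$. Then $\int_S|\psi|^2\le M/4$ and $|F_{21}|\le\frac A{2a}|\psi|$, whence $\|F\|_{L^2(S)}\le K$. Lemma \ref{frame} provides a holomorphic $f$ with $\frac12\le e^{\xi/4}|f|\le\frac32$ in $S\supset B_\delta$, and $4\ln2<3$.
\end{proof}

We now return to the sequence $\xi_k$, and set
\[
m_k=\min_{\partial B_r}\xi_k,\qquad v_k=\xi_k-m_k,\qquad d\mu_k=W_ke^{\xi_k}\,dx .
\]
If $G$ is the Green function of $B_r$, then
\begin{equation}\label{green}
v_k(x)=H_k(x)+\int_{B_r}G(x,y)\,d\mu_k(y),\qquad H_k\text{ harmonic},\quad0\le H_k\le C.
\end{equation}
The measures $\mu_k$ have bounded mass. By \eqref{blow}, they have bounded density away from the origin, and $m_k\le C$. Since $0\le G(x,y)\le\frac1{2\pi}\ln\frac{2r}{|x-y|}$, it follows that
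\begin{equation}\label{rough}
v_k\ge0,\qquad v_k(0)\to+\infty,\qquad v_k\le C_\rho\ \text{ in }\overline B_r\setminus B_\rho\quad\forall\,\rho\in(0,r).
\end{equation}
Apply Proposition \ref{liouville} to $\xi_k$ and multiply the resulting map by $e^{m_k/4}$. We obtain holomorphic maps $f_k:B_\delta\to\C^2$, with $\delta$ independent of $k$, such that
\begin{equation}\label{rep}
\big|\,v_k+4\ln|f_k|\,\big|\le3\quad\text{in }B_\delta.
\end{equation}
As $v_k\ge0$, these maps are uniformly bounded. By Montel's theorem and weak$^*$ compactness, every subsequence has a further subsequence along which
\begin{equation}\label{conv}
f_k\to f\ \text{ locally uniformly in }B_\delta,\qquad
\mu_k\rightharpoonup\mu\ \text{ as measures on }\overline B_r .
\end{equation}
By \eqref{rough} and \eqref{rep}, $f(0)=0$ and $f$ has no other zero. Thus $f(x)=x^nf_0(x)$, with $n\in\N$, $f_0$ holomorphic and $f_0(0)\ne0$.

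\begin{proposition}\label{quant}
Whenever \eqref{conv} holds, $\mu(\{0\})=8\pi n$. Moreover $\sigma$ is the least of these values, so that $\sigma\in8\pi\N$.
\end{proposition}

\begin{proof}
Average \eqref{green} over $\partial B_\rho$, with $\rho<\delta$. Use \eqref{rep} and let $k\to\infty$ to find
\[
-\frac4{2\pi}\int_0^{2\pi}\ln|f(\rho e^{i\theta})|\,d\theta
=\frac1{2\pi}\int_{\overline B_r}\ln\frac r{\max\{\rho,|y|\}}\,d\mu(y)+O(1),
\]
with $O(1)$ independent of $\rho$. Divide by $\ln(r/\rho)$ and let $\rho\to0$. The left hand side tends to $4n$. The right hand side tends to $\mu(\{0\})/2\pi$, by dominated convergence. This proves the first claim.

Every limit $\mu$ satisfies $\liminf_k\mu_k(B_\rho)\le\mu(\overline B_\rho)$, where the lower limit is taken over the whole sequence. Hence $\sigma\le\mu(\{0\})$. Conversely, for each $\rho$, a subsequence realizing that lower limit yields a limit $\mu$ with $\mu(\{0\})\le\mu(B_\rho)\le\liminf_k\mu_k(B_\rho)$. So $\sigma$ is the infimum of the values $\mu(\{0\})$. They lie in $8\pi\N$, and the infimum is attained.
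\end{proof}

\section{Pointwise estimates for the least blow-up mass.}

Assume that $\sigma=8\pi$. By Proposition \ref{quant} we can fix a subsequence for which \eqref{conv} holds with $n=1$, that is, $f'(0)\ne0$. We take $k$ large, and write $X\asymp Y$ when $X/Y$ lies between two positive constants independent of $k$ and $x$. Define $\varepsilon_k\to0$ by
\begin{equation}\label{eps}
4\ln\frac1{\varepsilon_k}=v_k(0)=\xi_k(0)-m_k .
\end{equation}

\begin{lemma}\label{profile}
We have $v_k(x)=-2\ln(\varepsilon_k^2+|x|^2)+O(1)$ in $\overline B_r$.
\end{lemma}

\begin{proof}
On a fixed small disc $B_{\delta_1}$ we have $|f_k'-f'(0)|\le\frac12|f'(0)|$, and therefore $|f_k(x)-f_k(0)|\asymp|x|$. From \eqref{rep} we get $|f_k(0)|\asymp\varepsilon_k$. Since $v_k$ is maximal at the origin, \eqref{rep} also gives $|f_k(0)|\le C|f_k(x)|$. Consequently
\[
|f_k(x)|\le|f_k(0)|+|f_k(x)-f_k(0)|\le2|f_k(0)|+|f_k(x)|\le C|f_k(x)|.
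\]
Thus $|f_k(x)|\asymp\varepsilon_k+|x|$, and the claim in $B_{\delta_1}$ follows from \eqref{rep}. Outside $B_{\delta_1}$ both sides are bounded, by \eqref{rough}.
\end{proof}

It remains to express $\varepsilon_k$ in terms of $W_k(0)$.

\begin{lemma}\label{scale}
We have $\varepsilon_k^2\,W_k(0)\,e^{\xi_k(0)}\asymp1$.
\end{lemma}

\begin{proof}
Let
\[
U_k(y)=\xi_k(\varepsilon_ky)-\xi_k(0),\qquad Q_k(y)=\varepsilon_ke^{\xi_k(0)/2}P_k(\varepsilon_ky).
\]
We must show that $|Q_k(0)|\asymp1$. By \eqref{eq} and Lemma \ref{profile}, in $B_{r/\varepsilon_k}$ we have
\begin{equation}\label{U}
-\Delta U_k=h_k(\varepsilon_ky)|Q_k|^2e^{U_k},\qquad
\big|U_k+2\ln(1+|y|^2)\big|\le C.
\end{equation}
The mass bound then gives
\[
\int_{B_{r/\varepsilon_k}}\frac{|Q_k(y)|^2}{(1+|y|^2)^2}\,dy\le C.
\]
The $Q_k$ are polynomials of a fixed degree, so their coefficients are bounded. If $Q$ is any limit point, then $|Q|^2(1+|y|^2)^{-2}$ is integrable on $\R^2$ by Fatou's lemma. This forces $Q$ to be constant.

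Suppose that $Q=0$. Along the corresponding subsequence $\Delta U_k\to0$ locally uniformly. Hence, for every $R$, the mean of $U_k$ over $\partial B_R$ tends to $U_k(0)=0$. For large $R$ this contradicts the bound in \eqref{U}. So all limit points of the bounded sequence $Q_k(0)$ are nonzero, as required.
\end{proof}

\begin{proof}[Proof of the Theorem]
The quantization is Proposition \ref{quant}. Let $\sigma=8\pi$. Lemma \ref{scale} gives $W_k(0)>0$, so that no $p_{j,k}$ vanishes, while $W_k(0)\to0$ by \eqref{data}. This is \eqref{Ta}. Lemma \ref{profile} and \eqref{eps} give
\[
\xi_k(x)=\xi_k(0)-2\ln\big(1+\varepsilon_k^{-2}|x|^2\big)+O(1),
\]
which is \eqref{Tb} by Lemma \ref{scale}. The same lemma can be written as
\begin{equation}\label{logeps}
2\ln\frac1{\varepsilon_k}=\xi_k(0)+\ln W_k(0)+O(1),
\end{equation}
and comparison with \eqref{eps} yields \eqref{Tc}. Since
\[
u_k(0)=\xi_k(0)+\ln W_k(0)+O(1),\qquad\min_{\partial B_r}u_k=m_k+O(1),
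\]
\eqref{Td} follows from \eqref{Tc}.

For the energy, fix $\rho\in(0,r]$. Write $v_k=H_k^\rho+w_k$ in $B_\rho$, with $H_k^\rho$ harmonic and $w_k=0$ on $\partial B_\rho$. Let
\[
V_k(x)=2\ln\frac{\varepsilon_k^2+\rho^2}{\varepsilon_k^2+|x|^2},
\qquad\text{so that}\quad-\Delta V_k=\frac{8\varepsilon_k^2}{(\varepsilon_k^2+|x|^2)^2}.
\]
By \eqref{rough} the functions $H_k^\rho$ are uniformly bounded, so $w_k-V_k=O(1)$ by Lemma \ref{profile}. Both $w_k$ and $V_k$ belong to $H^1_0(B_\rho)$, and their Laplacians have $L^1$ norms at most $M$ and $8\pi$. Therefore
\[
\int_{B_\rho}|\nabla w_k|^2-\int_{B_\rho}|\nabla V_k|^2=-\int_{B_\rho}(w_k-V_k)\,\Delta(w_k+V_k)=O(1).
\]
Moreover
\[
\int_{B_\rho}|\nabla V_k|^2=16\pi\int_0^{\rho^2}\frac{t\,dt}{(\varepsilon_k^2+t)^2}=32\pi\ln\frac1{\varepsilon_k}+O(1).
\]
Harmonic functions are orthogonal to $H_0^1(B_\rho)$ for the Dirichlet integral. With \eqref{logeps} we conclude that
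\begin{equation}\label{energy}
\int_{B_\rho}|\nabla\xi_k|^2=16\pi\big(\xi_k(0)+\ln W_k(0)\big)+\int_{B_\rho}|\nabla H^\rho_k|^2+O(1),
\end{equation}
where for $\rho=r$ the two integrals may be simultaneously infinite. By Dirichlet's principle, the last integral is bounded if the tangential derivative of $\xi_k$ is bounded on $\partial B_\rho$. For $\rho<r$ this follows from the interior gradient estimate, because $v_k$ and $\Delta v_k$ are bounded near $\partial B_\rho$. This proves \eqref{Te} in all the stated forms.

Finally, suppose that \eqref{mass} equals $8\pi$ also with $\limsup$. Then every limit in \eqref{conv} has $\mu(\{0\})\le8\pi$, and so $n=1$. Thus every subsequence has a further subsequence satisfying the conclusions, which consequently hold for all large $k$.
\end{proof}

\section{Appendix: The boundary term in \eqref{energy}.}

The following example is not used above. It shows that \eqref{data}--\eqref{blow} and $\sigma=8\pi$ do not imply \eqref{Te} with $\rho=r$. Let $r=1$, let $k$ be large, and set $p_k=1/k$ and
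\[
\Phi_k(x)=\int_0^x\Big(e^{-2t^k}+p_k^2\,\frac{1-e^{-2t^k}}{t^2}\Big)dt,\qquad
f_k=e^{x^k}\big(x,\;p_k^2+x\Phi_k\big).
\]
Then $|\Phi_k'|\le C$ in $\overline B_1$, and $\Phi_k(x)\to x$ locally uniformly in $B_1$. The Wronskian of the two components of $f_k$ is $x^2-p_k^2$. So the function
\[
\xi_k=-4\ln|f_k|=-4\operatorname{Re}x^k-2\ln E_k,\qquad E_k=|x|^2+|p_k^2+x\Phi_k|^2,
\]
solves $-\Delta\xi_k=8|x^2-p_k^2|^2e^{\xi_k}$.

In $\overline B_1$ we have $E_k\ge p_k^4+\frac12|x|^2$ and $|e^{x^k}|^2\ge\max\{e^{-2},1-2|x|^2\}$. Hence
\[
|f_k|^2\ge(1-2|x|^2)p_k^4+\tfrac12e^{-2}|x|^2\ge p_k^4=|f_k(0)|^2,
\]
and \eqref{blow} holds. The functions $\ln E_k$ are bounded in $C^1(\overline B_1\setminus B_{1/2})$, and the mass in $B_\rho$ equals $2\int_{\partial B_\rho}\partial_\nu\ln E_k$. This gives \eqref{eq}. Since $E_k\to|x|^2+|x|^4$ in $C^1_{loc}(B_1)$, it also gives $\sigma=8\pi$.

Now $\xi_k(0)+\ln W_k(0)=4\ln k+O(1)$. On the other hand, the harmonic extension of $\xi_k|_{\partial B_1}$ is the sum of $-4\operatorname{Re}x^k$, whose Dirichlet integral is $16\pi k$, and a function with bounded Dirichlet integral. Therefore $\int_{B_1}|\nabla\xi_k|^2\ge ck$ for some $c>0$, and \eqref{Te} fails for $\rho=1$.

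\begin{thebibliography}{99}

\bibitem{BT} D. Bartolucci, G. Tarantello, Liouville type equations with singular data and their applications to periodic multivortices for the electroweak theory, \emph{Comm. Math. Phys.} 229 (2002), 3--47.

\bibitem{BM} H. Brezis, F. Merle, Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions, \emph{Comm. Partial Differential Equations} 16 (1991), 1223--1253.

\bibitem{JLW} J. Jost, C.-S. Lin, G. Wang, Analytic aspects of the Toda system: II. Bubbling behavior and existence of solutions, \emph{Comm. Pure Appl. Math.} 59 (2006), 526--558; arXiv:math/0505145.

\bibitem{LLTY} Y. Lee, C.-S. Lin, G. Tarantello, W. Yang, Sharp estimates for solutions of mean field equation with collapsing singularity, \emph{Comm. Partial Differential Equations} 42 (2017); arXiv:1702.07854.

\bibitem{LLWY} Y. Lee, C.-S. Lin, J. Wei, W. Yang, Degree counting and shadow system for Toda system of rank two: one bubbling, \emph{J. Differential Equations} 264 (2018).

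\bibitem{LLYZ} Y. Lee, C.-S. Lin, W. Yang, L. Zhang, Degree counting for Toda system with simple singularity: one point blow up, \emph{J. Differential Equations} 268 (2020).

\bibitem{Li} Y. Y. Li, Harnack type inequality: the method of moving planes, \emph{Comm. Math. Phys.} 200 (1999), 421--444.

\bibitem{LS} Y. Y. Li, I. Shafrir, Blow-up analysis for solutions of $-\Delta u=Ve^u$ in dimension two, \emph{Indiana Univ. Math. J.} 43 (1994), 1255--1270.

\bibitem{LT} C.-S. Lin, G. Tarantello, When ``blow-up'' does not imply ``concentration'': a detour from Br\'ezis--Merle's result, \emph{C. R. Math. Acad. Sci. Paris} 354 (2016), 493--498.

\bibitem{LWYZ} C.-S. Lin, J. Wei, W. Yang, L. Zhang, On rank two Toda system with arbitrary singularities: local mass and new estimates, \emph{Anal. PDE} 11 (2018); arXiv:1609.02772.

\bibitem{Lio} J. Liouville, Sur l'\'equation aux diff\'erences partielles $\frac{d^2\log\lambda}{du\,dv}\pm\frac{\lambda}{2a^2}=0$, \emph{J. Math. Pures Appl.} 18 (1853), 71--72.

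\bibitem{NS} K. Nagasaki, T. Suzuki, Asymptotic analysis for two-dimensional elliptic eigenvalue problems with exponentially dominated nonlinearities, \emph{Asymptotic Anal.} 3 (1990), 173--188.

\bibitem{Nie} Z. Nie, Analysis of blowup masses in constant-coefficient Toda systems: W-invariants and Weyl orbits, arXiv:2610.38905.

\bibitem{Sh} B. Sharp, Critical $\bar\partial$ problems in one complex dimension and some remarks on conformally invariant variational problems in two real dimensions, arXiv:1301.2549.

\bibitem{T} G. Tarantello, On the blow-up analysis at collapsing poles for solutions of singular Liouville type equations, arXiv:2206.15309.

\bibitem{U} K. Uhlenbeck, Connections with $L^p$ bounds on curvature, \emph{Comm. Math. Phys.} 83 (1982), 31--42.

\end{thebibliography}

\end{document}
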